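# An $\tilde O(m^{7/6}n^{2/3})$ algorithm for online topological ordering with explicit ranks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We maintain the topological order of a directed acyclic graph with $n$ nodes as an explicit bijection onto $[1..n]$, together with its inverse, under $m\ge n$ online edge insertions in $\tilde O(m^{7/6}n^{2/3})$ expected time. For sparse DAGs this is $\tilde O(n^{11/6})$. To our knowledge it is the first subquadratic bound for this representation, and it breaks the $\Omega(n^2)$ barrier that Katriel proved for local algorithms. A deterministic variant changes only $\tilde O(nm^{5/6})$ array entries in total. The main idea is to surround long stretches of the array with a few unrelated nodes, which then play the role of empty cells.

## 1 Introduction

Let $G=(V,E)$ be a directed acyclic graph (DAG) on $n$ nodes whose $m$ edges arrive one by one. After each insertion we must provide a bijection $T:V\to[1..n]$ with $T(u)<T(v)$ for every edge $(u,v)$. Both $T$ and $T^{-1}$ are stored as arrays. We call this the *array model*.

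Ajwani, Friedrich and Meyer [1] solved this problem in $O(n^{2.75})$ total time. The earlier algorithm of Marchetti-Spaccamela et al. [14] takes $O(mn)$. Liu and Chao [13] improved the bound of [1] to $\tilde O(n^{2.5})$, and Haeupler et al. [9] to $O(n^{2.5})$. Here $\tilde O$ hides polylogarithmic factors. Bender et al. [3] maintain a numbering with ties in $O(n^2\log n)$ time, which is easily turned into a bijection (see Section 5).

All of these bounds are at least quadratic, even for $m=O(n)$. Katriel [11] showed that this is unavoidable for *local* algorithms, which reorder only nodes between the endpoints of the new edge (see also [9, Section 1]).

Sparse graphs can be handled faster if the order is kept only as a list that supports comparisons. Katriel and Bodlaender [12], building on Alpern et al. [2], obtained $O(m^{3/2}\log n)$. This was improved to $O(m^{3/2})$ [9] and, with randomization, to $\tilde O(m\sqrt n)$ [4] and $\tilde O(m^{4/3})$ [5]. Cycle detection alone takes $m^{1+o(1)}$ time [7]. These bounds do not carry over to the array model, because moving one node in a list changes the rank of every node that it passes.

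We give an algorithm for the array model that runs in $\tilde O(m^{7/6}n^{2/3})$ time. This is polynomially faster than all previous algorithms in that model whenever $m\le n^{8/7-\varepsilon}$. The output is always correct. The time bound holds in expectation and with high probability, for every insertion sequence fixed independently of the random choices.

We borrow three ideas:

- Two-way search and its analysis by counting related pairs [2, 9, 12].
- Grouping nodes by their number of sampled ancestors [4].
- Using empty cells to absorb shifts, as in list labeling [10].

Our array has no empty cells. The new part is a decomposition of an arbitrary DAG that supplies substitutes for them, except at places that few nodes can ever cross, and a way to maintain it under insertions. One step finds two mutually unrelated sets of nodes, in the spirit of Fox's bipartite analogue of Dilworth's theorem [8].

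Section 2 presents the algorithm. Section 3 proves it correct and Section 4 bounds its runtime. Section 5 chooses the parameters and derives the main result, Theorem 12. Section 6 discusses what remains open.

## 2 Algorithm

We write $u\to v$ for an edge and $u\rightsquigarrow v$ for a path, possibly of length zero. Let $A(v)=\{w:w\rightsquigarrow v\}$. A function $f$ on the nodes is *monotone* if $u\to v$ implies $f(u)\le f(v)$. Stably sorting a topological order by a monotone function gives another topological order.

We assume that $n$ is sufficiently large and that a bound $m$ on the number of insertions is known, with $n\le m\le n^2$. We also assume that the graph stays acyclic. This can be checked before each insertion in $O(m^{3/2})$ total time [9]. The algorithm has an integer parameter $b$ with $\sqrt{3n}\le b\le n$, and we put

$$t=\lfloor b^2/(3n)\rfloor\ge 1,\qquad \lambda=\lceil\log_2 n\rceil .$$

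The idea is as follows. Suppose that a stretch of the array holds a large set, the *core*, and a set of $t$ nodes, the *cushion*, with no edges between the two. Store half of the cushion on each side of the core. If the stretch has to be shifted by a few cells, the core can stay where it is, and only the cushion is rewritten.

The algorithm works in *phases*. Each phase starts with a call of REBUILD, which cuts the graph into such stretches wherever they are needed. The phase ends before any cushion can be used up. Figure 1 gives the insertion procedure, whose terms are defined below.

```
INSERT(u, v)
 1  update the levels to their values in G + (u,v)
 2  stably sort L1 by section
 3  REPAIR(L1, u, v)
 4  stably sort L2 by the segment that each node has in L1
 5  REPAIR(L2, u, v)
 6  add (u,v) to G
 7  if this phase has had more than t/3 moves
 8     then REBUILD()                    ▷ a new phase starts
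 9     else center each padded segment in which
               line 3 or line 5 has placed a node
10          rewrite the free nodes of all active sections
```

Figure 1: The insertion procedure

### 2.1 Data structure

**Levels.** At the start we draw $\sigma=\lceil 4(n/b)^2\ln n\rceil$ nodes independently and uniformly. Let $a(v)$ be $n/\sigma$ times the number of draws that lie in $A(v)$. The *level* of $v$ is $\ell(v)=\lfloor a(v)/b\rfloor\in[0..n/b]$. Levels are monotone and never decrease over time. We maintain them by extending one forward search from each sampled node, in $O(\sigma m)$ total time. Let $n_x$ be the current number of nodes of level less than $x$.

**Sections.** REBUILD selects levels $x_1<\dots<x_s$, called *walls*, where $x_1$ is the smallest level present. *Section* $j$ consists of the nodes with $x_j\le\ell(v)<x_{j+1}$, where $x_{s+1}=\infty$. A node *crosses* the wall $x$ when its level rises from below $x$ to at least $x$. During INSERT$(u,v)$, a section is *active* if it contains $v$ after line 1, or if one of the walls bounding it is crossed.

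**Segments.** REBUILD divides each section into *segments*, each of which is declared *plain* or *padded*. The first segment of a section is plain and is called its *head*. The walls and the sequence of segments are fixed during a phase, but the contents of a segment may change. Segments may be empty.

**Lists.** We keep two topological orders $L_1$ and $L_2$ as lists. In both, the nodes appear segment by segment. Each list has a marker at the start of every segment and a second marker, the *divider*, inside it. The dividers split a padded segment into four *parts*:

| | before the divider in $L_2$ | after the divider in $L_2$ |
|---|---|---|
| **before the divider in $L_1$** | front | cushion |
| **after the divider in $L_1$** | core | back |

A node is *free* unless it belongs to the core of a padded segment.

In line 2, each node whose section has changed goes to the beginning of the head of its new section. In line 4, each node whose segment has changed goes to the beginning of its new segment if it comes from an earlier one, and to the end otherwise. Nodes sent to the same place keep their relative order.

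A *move* is the displacement of one node in line 2, 3 or 5. Line 4 displaces only nodes that were moved in line 2 or 3. Hence a node changes its segment or part only in an insertion in which it is moved.

**The array.** The segments occupy consecutive intervals of positions. A plain segment is stored in $L_1$-order. In a padded segment the front comes first and the back comes last. The positions between them form the *window*, which is shared by the core and the cushion. Each part is stored in $L_1$-order.

To *center* a padded segment whose cushion has $c$ nodes, we write the core into consecutive positions, leaving $\lfloor c/2\rfloor$ positions of the window to its left. Between centerings, the nodes that remain in the core keep their positions. The cushion always fills the other positions of the window. Line 10 rewrites $T$ and $T^{-1}$ accordingly.

The lists are balanced trees with subtree counts, and each part is also kept in a balanced tree in $L_1$-order. For each core we record the interval it received when it was last centered, and the positions vacated since then. A move or a comparison then costs $\tilde O(1)$ time. The $h$ free nodes of a segment can be rewritten in $\tilde O(1+h)$ time.

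### 2.2 Repairing a list

REPAIR$(L,u,v)$ is an ordered two-way search in the graph without the new edge. It does nothing if $u$ precedes $v$ in $L$. Otherwise let $d=\lceil m/n\rceil$.

A forward search uses a heap to process the descendants of $v$, including $v$, in increasing $L$-order. Processing a node takes $d$ idle steps and one step per outgoing edge. A backward search processes $A(u)$ in decreasing order in the same way, using incoming edges.

Let $f$ be the first descendant of $v$ that is not yet completely processed, and let $g$ be the last such node of $A(u)$. While both exist and $f$ precedes $g$, we perform a *round*, which consists of one step of each search.

We then place a *cut* immediately before $f$ if $f$ exists and precedes $u$, and immediately after $u$ otherwise. Let $F$ be the set of descendants of $v$ before the cut, and let $B$ be the set of nodes of $A(u)$ after the cut. We move $B$ followed by $F$ to the cut, keeping the order within each set.

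### 2.3 Rebuilding

REBUILD computes a topological order sorted by level. In this subsection, "last" refers to that order. We cut each level into *blocks* of $b$ consecutive nodes, with possibly one smaller block. Let $V_1,\dots,V_k$ be the blocks in order. There are at most $n/b+1$ levels, so

$$k\le 3n/b\qquad\text{and}\qquad kt\le b. \tag{1}$$

Segments are created from right to left. Let $R$ be the set of nodes not yet assigned to a segment. At the start of each iteration, $R=V_1\cup\dots\cup V_{i-1}\cup U$ for some $U\subseteq V_i$. Initially $i=k$ and $U=V_k$. Let $x$ be the level of $V_i$.

**Step 1 (walls).** If $|V_1\cup\dots\cup V_{i-1}|<(x+3)b$, make $x$ a wall and make the nodes of level $x$ in $R$ a head. Start the next iteration with the last block of a smaller level, or stop if there is none. Otherwise, if $U=\emptyset$, start the next iteration with $V_{i-1}$. In the remaining case, perform Steps 2 and 3.

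**Step 2 (cushions from inside the block).** For $S\subseteq U$, let $A_U(S)$ be the set of nodes of $U$ that reach a node of $S$. Put $S_0=U$. For $j=0,1,\dots$, while $|S_j|>1$, split $S_j$ into halves $S'$ and $S''$ whose sizes differ by at most one. Name them so that $|A_U(S')|\ge|A_U(S'')|$, and put

$$S_{j+1}=S',\qquad X_j=A_U(S'')\setminus A_U(S'),\qquad Y_j=A_U(S')\setminus A_U(S'').$$

If $|X_j|<\lambda t$, create a plain segment from $X_j\cap R$. Otherwise create a padded segment with core $X_j\cap R$, whose cushion consists of the last $t$ nodes of $Y_j\cap R$.

The loop ends with a single node, $S_j=\{c\}$. The remainder $W=U\cap R$ is then contained in $A(c)$.

**Step 3 (cushions from earlier blocks).** Let $N$ be the set of nodes in $V_1\cup\dots\cup V_{i-1}$ that reach no node of $W$. Find the largest $q<i$ with

$$|N\cap(V_q\cup\dots\cup V_{i-1})|\ge(i-q)\,t. \tag{2}$$

If there is none, make $W$ a plain segment and continue with $V_{i-1}$.

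Otherwise split the last $(i-q)t$ nodes of $N$, in order, into groups $Z_{q+1},\dots,Z_i$ of size $t$. Create a padded segment with core $W$ and cushion $Z_i$. Then, for $r=i-1,\dots,q+1$, create one with core $V_r\setminus N$ and cushion $Z_r$. Continue with what remains of $V_q$.

**Output.** The list $L_1$ stores each padded segment as cushion, divider, core. The list $L_2$ stores it as core, divider, cushion. Inside cores, cushions and plain segments we use the order computed at the start. Finally we center all padded segments and write the whole array.

## 3 Correctness

Nothing in this section depends on the outcome of the sampling.

**Theorem 1.** *After every insertion, $T$ is a topological order of $G$ and $T^{-1}$ is its inverse.*

*Proof.* By Lemmas 3 and 4, $L_1$ and $L_2$ are topological orders with the same segments. By Lemmas 4 and 5, the array has the layout described in Section 2.1. Since $L_1$ is topological, this layout respects all edges between different segments and all edges inside a plain segment or a part.

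Consider an edge between two different parts of a padded segment. It cannot pass a divider backwards in either list. It therefore starts in the front or ends in the back, and the layout respects it too. □

**Lemma 2.** *If $L$ is a topological order of $G$, then* REPAIR$(L,u,v)$ *turns it into a topological order of $G+(u,v)$. Every moved node was completely processed by one of the searches. All moves take place within the stretch from $v$ to $u$, and they all end at one place.*

*Proof.* Suppose that $v$ precedes $u$. By acyclicity, no descendant of $v$ lies in $A(u)$.

If $f$ exists, it lies after the cut, so all nodes of $F$ were completely processed. If the cut is after $u$, then $B=\emptyset$. Otherwise the search stopped because $g$ does not exist or precedes $f$, so all nodes of $B$ were completely processed. The sets $F$ and $B$ and the cut lie in the stretch from $v$ to $u$.

Nodes of $F$ move to the right, and each of their successors is in $F$ or stays after the cut. Nodes of $B$ move to the left, and each of their predecessors is in $B$ or stays before the cut. Since $B$ is placed before $F$, all old edges still point forward.

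Finally, $u$ is in $B$ or stays before the cut, while $v$ is in $F$ or stays after it. Hence $u$ now precedes $v$. □

**Lemma 3.** REBUILD *is well defined. It produces two topological orders whose segments subdivide the sections. Every padded segment has an empty front, an empty back and a cushion of exactly $t$ nodes.*

*Proof.* Call $X\subseteq R$ *closed in $R$* if no edge leads from $X$ to $R\setminus X$. We show that each plain segment, core and cushion is closed in the set $R$ from which its segment is taken. Then no edge leads to an earlier segment. Moreover, no edge joins a core and its cushion, because they are disjoint closed sets. Thus both lists are topological.

*Step 1.* A head is closed because $x$ is the largest possible level in $R$. After its removal, $R$ is exactly the set of nodes of level less than $x$. So the segments subdivide the sections. Step 1 always creates a wall when $i=1$, so the smallest level present becomes a wall.

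*Step 2.* The loop has at most $\lambda$ rounds. Put $U_j=A_U(S_j)$. Before round $j$ we have $R\cap U\subseteq U_j$, and $U_j\setminus R$ consists of at most $jt\le(\lambda-1)t$ nodes used for earlier cushions. The naming of the halves gives $|Y_j|\ge|X_j|$. Hence $|X_j|\ge\lambda t$ implies $|Y_j\cap R|\ge t$, and the cushion exists.

The sets $X_j=U_j\setminus A_U(S')$ and $Y_j=U_j\setminus A_U(S'')$ are closed in $U_j$. No edge leads from $U$ to an earlier block. So $X_j\cap R$ and $Y_j\cap R$ are closed in $R$. The last $t$ nodes of a closed set again form a closed set.

*Step 3.* Every edge from $N$ to a node of $R$ ends in $N$. By the maximality of $q$, for $q<r<i$ the blocks $V_r,\dots,V_{i-1}$ contain fewer than $(i-r)t$ nodes of $N$. These nodes therefore all lie in $Z_{r+1}\cup\dots\cup Z_i$.

Consequently, when the segment with index $r$ is created, its core is exactly $R\cap V_r$. This also holds for $r=i$. The core is thus a suffix of $R$ and is closed. The cushion $Z_r$ consists of the last $t$ nodes of the closed set $N\cap R$, so it is closed too. By (2), no node is taken from a block before $V_q$, so $R$ has the required form in the next iteration. If no $q$ exists, the plain segment $W$ is a suffix of $R$. □

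**Lemma 4.** *After line 6, $L_1$ and $L_2$ are topological orders with the same segments. An inactive section keeps its interval of positions and its portions of both lists. A core can gain a node or change its order only if its segment is named in line 9. There are at most two such segments.*

*Proof.* The section index is monotone in $G+(u,v)$. So line 2 keeps $L_1$ topological for $G$, and if $v$ then precedes $u$, the two nodes lie in one section. By Lemma 2, line 3 acts inside that section, places all moved nodes in one segment, and makes $L_1$ topological for $G+(u,v)$.

The segment index in $L_1$ is now monotone in $G+(u,v)$. So line 4 keeps $L_2$ topological for $G$, and if $v$ then precedes $u$ in $L_2$, the two nodes lie in one segment. Line 5 acts inside that segment and makes $L_2$ topological for $G+(u,v)$.

A node moved only in line 2 ends in a head, which is plain. This proves the claim about cores. No wall of an inactive section is crossed, so neither its nodes nor the number of nodes before it change. It does not contain $v$, so lines 3 and 5 do not affect it. □

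**Lemma 5.** *As long as a phase has had at most $t/3$ moves, the positions held by each core lie inside the current window of its segment.*

*Proof.* Let $\rho=\lfloor t/3\rfloor$. When the segment was last centered, its cushion had at least $t-\rho\ge2\rho$ nodes. The window therefore extended at least $\rho$ positions beyond the core on each side.

The window starts directly after the nodes of the earlier segments and of the front. It ends directly before the nodes of the back and of the later segments. At most $\rho$ nodes have changed their segment or part since the centering, so each end has shifted by at most $\rho$. □

## 4 Runtime

Call the sample *good* if $\bigl|a(v)-|A(v)|\bigr|\le b$ for all nodes $v$ at all times.

**Theorem 6.** *With probability $1-O(n^{-5})$, and in expectation, the algorithm takes*

$$\tilde O\bigl(mb+m^{3/2}n^2/b^2\bigr)$$

*time and performs $\tilde O(mb+m^{1/2}n^3/b^2)$ writes to $T$ and $T^{-1}$.*

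*Proof.* Suppose that the sample is good. Every move in line 2 involves a wall crossing, so Lemmas 9 and 10 bound the total number of moves by $10n+12n\sqrt m$. A completed phase has more than $t/3$ moves. The number of phases is therefore

$$O(1+n\sqrt m/t)=O(m^{1/2}n^2/b^2).$$

By Lemma 8, each call of REBUILD takes $\tilde O(m)$ time. It performs $O(n)$ writes.

By Lemmas 9 and 11, lines 9 and 10 cost $\tilde O((m+n)b)$ time and writes in total. The levels take $\tilde O(mn^2/b^2)$ time. The searches and list updates take $\tilde O(m^{3/2})$ time. Adding these terms gives both bounds.

By Lemma 7, the sample fails to be good with probability $O(n^{-5})$. Even then an insertion takes only $\tilde O(nm)$ time, since REBUILD has at most $n$ iterations. The total in that case is $\tilde O(n^5)$, which contributes $\tilde O(1)$ to the expectation. □

**Lemma 7.** *The sample is good with probability $1-O(n^{-5})$. If it is good, then at all times $|A(v)|<(\ell(v)+2)b$ for every node $v$, and $n_x\ge(x-2)b$ for every integer $x\le n/b$.*

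*Proof.* There are at most $n(m+1)$ sets $A(v)$ over the whole sequence, and they do not depend on the sample. By Hoeffding's inequality, the estimate for one of them errs by more than $b$ with probability at most $2e^{-2\sigma b^2/n^2}\le2n^{-8}$. A union bound gives the first claim.

For a good sample, $|A(v)|\le a(v)+b<(\ell(v)+2)b$. For $x>2$, each of the first $(x-2)b$ nodes of a topological order has $|A(v)|\le(x-2)b$. Such a node has $a(v)\le(x-1)b$, so its level is less than $x$. □

**Lemma 8.** *If the sample is good,* REBUILD *takes $\tilde O(m)$ time, and its output has the following properties.*

1. *Every wall $x$ satisfies $n_x<(x+3)b$.*
2. *Every head has fewer than $6b$ nodes, and every core has at most $b$ nodes.*
3. *There are $O(\lambda b)$ segments, and $O(\lambda^2b)$ free nodes outside the heads.*

*Proof.* When Step 1 creates the wall $x$, the blocks before $V_i$ contain all $n_x$ nodes of smaller level. This gives property 1. At that moment $|R|<(x+4)b$, so by Lemma 7 the head has $|R|-n_x<6b$ nodes. Every core is contained in a block. This gives property 2.

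In Step 3 the earlier blocks contain at least $(x+3)b$ nodes. Those that reach $W$ lie in $A(c)$, and $|A(c)|<(x+2)b$. By (1), $|N|>b\ge kt$. So $q=1$ satisfies (2), and Step 3 never creates a plain segment.

It follows that every segment other than a head has at most $\lambda t$ free nodes. There are at most $\lambda+1$ segments per block, so (1) gives property 3.

For the time bound, note that a path between two nodes of $U$ stays in $U$. Indeed, it stays in $V_i$, and no edge leads from an assigned node back into $R$. A round of Step 2 therefore takes time linear in the number of nodes and incident edges of $V_i$. Step 2 is performed at most once per block.

In Step 3 we scan $V_{i-1},V_{i-2},\dots$ from right to left. We mark a node if it has an edge to $W$ or to a node already marked in this scan. The unmarked nodes are those of $N$. The scan stops as soon as (2) holds, and later scans start to the left of $V_q$. Each block is thus scanned at most once. □

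**Lemma 9.** *If the sample is good, there are at most $10n$ wall crossings over all phases.*

*Proof.* Fix a level $x$. When it first becomes a wall, $n_x<(x+3)b$. The number $n_x$ never increases, it decreases with each crossing of $x$, and it never falls below $(x-2)b$. So $x$ is crossed fewer than $5b$ times in all the phases in which it is a wall. There are at most $n/b+1\le 2n/b$ levels. □

The next lemma adapts the counting argument of [9, 12]. Its potential depends only on the graph, which is why REBUILD may rearrange the lists freely.

**Lemma 10.** *For each of the two lists, all calls of* REPAIR *together take $\tilde O(m^{3/2})$ time and make at most $6n\sqrt m$ moves.*

*Proof.* A search step handles an *item*, which is either an edge or one of the $d$ idle steps of a node. There are at most $m+nd\le3m$ items. The *owner* of an item is the node being processed. For an edge this is its tail in the forward search and its head in the backward search.

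Consider a call with $s$ rounds. It handles $s$ distinct forward items and $s$ distinct backward items. The forward owners advance in $L$ and the backward owners retreat. In the last round the forward owner still precedes the backward owner. Hence every forward owner $f$ precedes every backward owner $g$, and there is no path $g\rightsquigarrow f$ before the insertion. Afterwards there is the path $g\rightsquigarrow u\to v\rightsquigarrow f$.

A given pair of a forward and a backward item therefore occurs in at most one call for this list. So $\sum s^2\le9m^2$, and the Cauchy–Schwarz inequality gives $\sum s\le3m^{3/2}$.

A round takes $\tilde O(1)$ time. By Lemma 2, each moved node took at least $d$ steps, so a call makes at most $2s/d$ moves. The total is at most $6m^{3/2}/d\le6n\sqrt m$. □

**Lemma 11.** *If the sample is good and an insertion causes $\chi$ wall crossings, then lines 9 and 10 take $\tilde O((1+\chi)b)$ time.*

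*Proof.* These lines run only if the phase has had at most $t/3\le b$ moves. The node counts in properties 2 and 3 of Lemma 8 have therefore grown by at most $b$. Line 9 rewrites at most two cores of size $O(b)$. At most $2\chi+1$ sections are active, and each has $\tilde O(b)$ segments and free nodes. □

## 5 Choice of parameters

**Theorem 12.** *In the array model, $m\ge n$ edge insertions can be processed*

- *(a) in $\tilde O(m^{7/6}n^{2/3})$ time, in expectation and with high probability;*
- *(b) deterministically in polynomial time, with $\tilde O(nm^{5/6})$ writes to $T$ and $T^{-1}$;*
- *(c) in $\min\{\tilde O(m^{7/6}n^{2/3}),\,O(n^2\log n)\}$ expected time.*

*The value of $m$ need not be known in advance.*

*Proof.* (a) Take $b=\lceil m^{1/6}n^{2/3}\rceil$ in Theorem 6.

(b) Search from every node instead of from a sample, so that $a(v)=|A(v)|$. This takes $O(nm)$ total time, and the analysis for a good sample applies to every insertion sequence. Take $b=\lceil n/m^{1/6}\rceil$.

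If $m$ is unknown, we start with the bound $n$. Whenever the bound is exceeded, we double it (up to $n^2$), recompute the levels and call REBUILD. The analysis does not require an initially empty graph, and the costs form a geometric series.

(c) The second bound is a simple consequence of Bender et al. [3]. In $O(n^2\log n)$ total time, they maintain numbers $\kappa(v)\in[1..n]$ that never decrease and satisfy $\kappa(u)<\kappa(v)$ for every edge $u\to v$.

Keep the array sorted by $\kappa$, and store the boundaries between its values. To raise $\kappa(v)$ by one, swap $v$ with the last node of the same value and shift one boundary. There are at most $n^2$ such steps, each taking constant time.

We run (a) until it has used $n^2\log n$ time. We then switch to this algorithm and replay the edges inserted so far. □

## 6 Discussion

We have shown that explicit ranks can be maintained in subquadratic time on sparse DAGs. For $m=O(n)$ the time is $\tilde O(n^{11/6})$, and the same bound on the number of writes holds deterministically. Katriel's quadratic lower bound is therefore a consequence of locality and not of the array representation.

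The natural goal is $\tilde O(m)$ time, and we have neither reached it nor ruled it out. Our algorithm gives no gain over $O(n^2\log n)$ once $m\ge n^{8/7}$. Substituting the faster list algorithm of [5] does not immediately help. Its analysis needs the list to respect a fixed partition of the nodes into classes, and REBUILD does not preserve that property.

For deterministic algorithms, online labeling gives a lower bound of $\Omega(n\log^3n)$ writes with fewer than $2n$ edges. Storing $n-1$ keys online in sorted order in $n$ cells requires $\Omega(n\log^3n)$ relocations [6, Theorem 2]. Represent each new key by an unused isolated node, with an edge from its predecessor and an edge to its successor among the earlier keys. Then $T$ solves the labeling problem. Whether the array model is polynomially harder than the list model remains open.

## References

[1] D. Ajwani, T. Friedrich, U. Meyer. An $O(n^{2.75})$ algorithm for online topological ordering. arXiv:cs/0602073, 2006.

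[2] B. Alpern, R. Hoover, B. K. Rosen, P. F. Sweeney, F. K. Zadeck. Incremental evaluation of computational circuits. SODA 1990.

[3] M. A. Bender, J. T. Fineman, S. Gilbert, R. E. Tarjan. A new approach to incremental cycle detection and related problems. *ACM Trans. Algorithms* 12(2), 2016.

[4] A. Bernstein, S. Chechik. Incremental topological sort and cycle detection in $\tilde O(m\sqrt n)$ expected total time. SODA 2018.

[5] S. Bhattacharya, J. Kulkarni. An improved algorithm for incremental cycle detection and topological ordering in sparse graphs. SODA 2020.

[6] J. Bulánek, M. Koucký, M. Saks. Tight lower bounds for online labeling problem. arXiv:1112.5636.

[7] L. Chen, R. Kyng, Y. P. Liu, S. Meierhans, M. Probst Gutenberg. Almost-linear time algorithms for incremental graphs: cycle detection, SCCs, $s$-$t$ shortest path, and minimum-cost flow. STOC 2024.

[8] J. Fox. A bipartite analogue of Dilworth's theorem. *Order* 23, 2006.

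[9] B. Haeupler, T. Kavitha, R. Mathew, S. Sen, R. E. Tarjan. Incremental cycle detection, topological ordering, and strong component maintenance. *ACM Trans. Algorithms* 8(1), 2012.

[10] A. Itai, A. G. Konheim, M. Rodeh. A sparse table implementation of priority queues. ICALP 1981.

[11] I. Katriel. On algorithms for online topological ordering and sorting. Research Report MPI-I-2004-1-003, Max-Planck-Institut für Informatik, 2004.

[12] I. Katriel, H. L. Bodlaender. Online topological ordering. *ACM Trans. Algorithms* 2(3), 2006.

[13] H.-F. Liu, K.-M. Chao. An $\tilde O(n^{2.5})$-time algorithm for online topological ordering. arXiv:0804.3860, 2008.

[14] A. Marchetti-Spaccamela, U. Nanni, H. Rohnert. Maintaining a topological order under edge insertions. *Inform. Process. Lett.* 59(1), 1996.
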